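\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Hyperbolic localization by one homotopy]{Hyperbolic localization in families\\ by one homotopy}
\author{Claude}
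\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braden's hyperbolic localization theorem in the form due to Richarz, for algebraic spaces over any base scheme and compatibly with base change. The main step uses one explicit homotopy on affine space and needs no contraction lemma. It applies to unbounded complexes.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
A complex of sheaves on a space with $\Gm$-action can be localized to the fixed points in two ways, through the attractor or through the repeller. Braden \cite{Br03} showed that the results agree for equivariant complexes on normal varieties. Drinfeld and Gaitsgory \cite{DG14} gave a second proof, valid for algebraic spaces over a field. Richarz \cite{Ri19} treated arbitrary base schemes and deduced the commutation with nearby cycles. Here we give a shorter proof of Richarz's theorem. The idea is to show only that the two localizations kill the same monodromic complexes. For a linear action this takes one computation with a faithful functor, and the theorem then follows by naturality and \'etale localization.

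\subsection{Statement of results}
Fix a scheme $S$ and an algebraic space $X/S$ with an action of $\Gm$. For an $S$-scheme $T$, write $X^0(T)$ for the set of equivariant $S$-maps $T\to X$, the action on $T$ being trivial. Write $X^\pm(T)$ for the set of equivariant $S$-maps $\bbA^1_T\to X$, the action on $\bbA^1$ having weight $\pm1$. Constant maps, evaluation at $0$ and evaluation at $1$ give
\[
i^\pm\colon X^0\to X^\pm,\qquad q^\pm\colon X^\pm\to X^0,\qquad p^\pm\colon X^\pm\to X,
\]
with $q^\pm i^\pm=\id$. The action is \emph{\'etale locally linearizable} if $X$ is covered by equivariant \'etale maps from $S$-affine schemes with $\Gm$-action. The first theorem supplies the spaces on which the main theorem is formulated.

\begin{thmA}
Suppose that the action on $X$ is \'etale locally linearizable.\smallskip\\
i) $X^0$ is a closed subspace of $X$.\smallskip\\
ii) $X^\pm$ is an algebraic space, and $q^\pm$ is affine.\smallskip\\
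iii) Each of the following properties passes from $X/S$ to $X^0$ and $X^\pm$: locally of finite presentation, smooth, quasi-compact, quasi-separated, separated, being a scheme.
\end{thmA}

Assume in addition that $X/S$ is locally of finite presentation. Let $\La=\bbZ/n$, where $n>1$ is invertible on $S$, and write $D(X)$ for the unbounded derived category of \'etale sheaves of $\La$-modules. The hyperbolic localization functors $D(X)\to D(X^0)$ are
\[
L^+=q^+_!\,p^{+*},\qquad L^-=q^-_*\,p^{-!}.
\]
They are related by Braden's transformation $\phi\colon L^-\to L^+$, which is recalled in \S\ref{sec:phi}. Let $\act,\pr\colon\Gm\times X\to X$ be the action and the projection. Call $\calA\in D(X)$ \emph{equivariant} if $\act^*\calA$ and $\pr^*\calA$ are isomorphic; no cocycle condition is imposed. Call it \emph{monodromic} if it lies in the triangulated subcategory generated by the equivariant complexes.

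\begin{thmB}
Suppose that $X/S$ is locally of finite presentation and that the action is \'etale locally linearizable.\smallskip\\
i) For every monodromic $\calA\in D(X)$, the map $\phi_\calA\colon L^-\calA\to L^+\calA$ is invertible. If $\calA$ is also bounded below, so is $L^-\calA$.\smallskip\\
ii) Let $f\colon S'\to S$ be a morphism of schemes. Let $F$ be $f^*$ or $f_*$, or, when $f$ is locally of finite type, $f_!$ or $f^!$. The exchange transformations between $FL^\pm$ and $L^\pm F$ commute with $\phi$, and they are invertible on monodromic complexes.
\end{thmB}

These are Theorems A and B of \cite{Ri19}, where the complexes are assumed to be bounded below. As there, part ii) has the following consequence.

\begin{corC}
In Theorem B, let $S$ be the spectrum of a henselian discrete valuation ring with generic point $\eta$, and let $\Psi$ denote nearby cycles. For $\calA\in D(X_\eta)$, the map $\Psi(\phi_\calA)$ factors naturally as
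\[
\Psi L^-\calA\longto L^-\Psi\calA\overset{\phi}{\longto}L^+\Psi\calA\longto\Psi L^+\calA.
\]
For monodromic $\calA$, each of the three maps is invertible.
\end{corC}

\subsection{Earlier work and strategy of proof}
The statements above are due to Richarz. Our contribution is the argument of \S\S\ref{sec:linear}--\ref{sec:affine}. No result on $\Gm$-actions or hyperbolic localization from the papers discussed here is used in the proofs.\smallskip\\
{\bf Theorem A.} The functors $X^\pm$ were introduced in this form by Drinfeld \cite{Dr13}. We descend from affine charts, following \cite[\S1]{Ri19} and Alper--Hall--Rydh \cite{AHR20}. Smoothness in the affine case is a result of Margaux \cite{Ma15}.\smallskip\\
{\bf Theorem B.} Braden and Richarz reduce to a linear action. They prove a contraction lemma on open subsets of projective space, in a $*$-version and a $!$-version, by taking the closure of the graph of the action; this method goes back to Springer \cite{Sp84}. They then compactify the representation and apply the lemma several times, cf.\ \cite[\S\S2.4--2.6]{Ri19}. Drinfeld and Gaitsgory restate the theorem as an adjunction. They construct the missing adjunction map by specialization in Drinfeld's family $\tilde X\to\bbA^1$, which degenerates the graph of the action to $X^+\times_{X^0}X^-$, and then verify the adjunction identities. Fargues and Scholze \cite[\S IV.6]{FS21} derive an analogue for diamonds from a vanishing theorem for cohomology with partial compact supports. For a motivic version see \cite{Ph24}. Work in progress of Heyer and Mann on general six-functor formalisms is mentioned in \cite[\S2]{Sch25}; we have not seen it. Our proof has three steps.
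\begin{enumerate}
\item For a linear action and monodromic $\calA$, show that $L^+\calA=0$ if and only if $L^-\calA=0$.
\item For affine $X$, use (1) to replace $\calA$ by a complex supported on $X^0$, for which $\phi$ is visibly invertible.
\item Check that $\phi$ commutes with passage to an \'etale chart.
\end{enumerate}
The homotopy in (1) is Drinfeld's family, which for a linear action is itself an affine space. So \cite{DG14} is the closest earlier work. The difference is that we use the family only as a faithful functor, to embed a Hom group into one that vanishes. The isomorphisms of objects that enter need not be compatible with one another. Hence there is no adjunction to construct or verify, and no compactification or contraction lemma either. Among the other ingredients, the vanishing \eqref{eq:vanish} also underlies the contraction lemma in \cite{Ri19}, the comparison of $\calA$ with its restriction to $X^+$ occurs in \cite{Br03} and \cite{Ri19}, and the description of $\phi$ in Lemma \ref{lem:formula} comes from \cite{DG14}. Part ii) is deduced from part i) by the two-out-of-three argument of \cite[Prop.~3.1]{Ri19}.

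\subsection{Structure of the paper}
Theorem A is proved in \S\ref{sec:spaces}. Steps (1), (2) and (3) occupy \S\ref{sec:linear}, \S\ref{sec:affine} and \S\ref{sec:end}. In \S\ref{sec:func} we reuse the formal lemma from step (3) to obtain Theorem B ii) and the Corollary.

\subsection{Notation}
Algebraic spaces are those of \cite[Tag 025Y]{StaPro} and need not be quasi-separated. All functors are derived. We use the adjoint pairs $(f^*,f_*)$ and, for $f$ locally of finite type, $(f_!,f^!)$ on unbounded derived categories, as constructed by Liu and Zheng \cite[\S0.1]{LZ12}. We need the following standard properties.
\begin{itemize}
\item[(F1)] If $f'$, $g'$ are the base changes of $f$, $g$ in a cartesian square, then $g^*f_!\simeq f'_!g'^*$. Passing to right adjoints gives $f^!g_*\simeq g'_*f'^!$.
\item[(F2)] If $f$ is smooth of relative dimension $d$, then $f^!\simeq f^*(d)[2d]$, with the trace as counit. Together with (F1), this shows that all four operations commute with smooth base change.
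\item[(F3)] If $i$ is a closed immersion with open complement $k$, then $i_*=i_!$ is fully faithful, and there is a distinguished triangle $k_!k^*\to\id\to i_*i^*\to$.
\item[(F4)] For $\pi\colon\bbA^d\times Y\to Y$, the counit $\pi_!\pi^!\to\id$ and the unit $\id\to\pi_*\pi^*$ are invertible.
\end{itemize}
In (F4), the first assertion follows from (F2), the projection formula and the trace isomorphism $\pi_!\La(d)[2d]\simeq\La$. It says that $\pi^!$ is fully faithful. By (F2) so is $\pi^*$, which is the second assertion.

A correspondence $Y\xleftarrow{c}C\xrightarrow{c'}Z$, with $c'$ locally of finite type, defines a functor $[C]=c'_!c^*$. By (F1), composing such functors amounts to taking fiber products of correspondences. An \'etale map $e\colon C'\to C$ of correspondences induces $[C']\to[C]$ through the trace $e_!e^*\to\id$. The trace is compatible with composition and base change, so these transformations respect both the composition of \'etale maps and the composition of correspondences.

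\section{Fixed points, attractors and repellers}\label{sec:spaces}
Inverting the action exchanges $X^+$ and $X^-$, so we omit $X^-$ from the proofs of the next two lemmas.

\subsection{The affine case}
Let $S=\Spec R$ and $X=\Spec B$. An action is a grading $B=\bigoplus_{d\in\bbZ}B_d$, where $B_d$ consists of the functions with $b(t\cdot x)=t^db(x)$. Choose homogeneous generators of the $R$-algebra $B$.

\begin{lem}\label{lem:affine}
The functors $X^0$, $X^+$, $X^-$ are the closed subschemes of $X$ cut out by the generators of nonzero, negative, positive degree, respectively. In particular $X^0=X^+\times_XX^-$. If $X/S$ is finitely presented (resp.\ smooth), then so are these subschemes.
\end{lem}

\begin{proof}
An $R'$-point of $X^+$ is a graded homomorphism $B\to R'[t]$. It is determined by its value at $t=1$, which can be any homomorphism $B\to R'$ killing the elements of negative degree. A monomial of negative degree involves a generator of negative degree. This gives the description of $X^+$ and the claim on finite presentation.

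Let $B$ be smooth and let $I\subset R'$ be an ideal of square zero. A graded homomorphism $B\to(R'/I)[t]$ lifts to a homomorphism $\psi\colon B\to R'[t]$, which may fail to be graded. For $b\in B_d$, let $\psi_0(b)$ be the component of $\psi(b)$ of degree $d$. The other components lie in $I[t]$, so the product of any two of them vanishes. Hence $\psi_0$ is multiplicative, and it is a graded lift. For $X^0$, replace $R'[t]$ throughout by $R'$ placed in degree $0$.
\end{proof}

\subsection{Equivariant \'etale maps}
We use the following fact \cite[15.6.5]{EGA}: for a smooth, finitely presented morphism of schemes with a section, the union of those connected components of the fibers which meet the section is open.

\begin{lem}\label{lem:etale}
Let $u\colon U\to X$ be an equivariant \'etale map, with $U$ a scheme. Then
\[
U^0=U\times_XX^0\qquad\text{and}\qquad U^\pm=U^0\times_{X^0}X^\pm,
\]
the second product being formed along $q^\pm$.
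\end{lem}

\begin{proof}
Given a $T$-point of $X^0$, the group $\Gm$ acts over $T$ on the \'etale $T$-scheme $W=U\times_XT$. The equalizer of $\act,\pr\colon\Gm\times W\to W$ is an open subscheme. It contains every point, because $\Gm$ is connected and the geometric fibers of $W$ are discrete. So the action is trivial, which proves the first equality.

Given a $T$-point of $X^+$, consider instead the equivariant \'etale map of schemes $W=U\times_X\bbA^1_T\to\bbA^1_T$, with fibers $W_0$ and $W_1$ over $0$ and $1$. We must show that each section $s\colon T\to W_0$ extends uniquely to an equivariant section over $\bbA^1_T$. Two extensions agree on a $\Gm$-stable open subscheme containing the zero section, hence everywhere. Existence may therefore be checked locally on $T$.

Apply the fact above to an affine open subscheme of the smooth $T$-scheme $W$. After shrinking $T$, we get an open neighborhood $W'$ of $s(T)$ whose geometric fibers over $T$ are smooth connected curves. As $s(T)$ is open in $W_0$, we may remove its complement in $W_0$ and assume $W'\cap W_0=s(T)$; the fibers stay connected. We claim that the stable open subscheme $\Gm\cdot W'$ maps isomorphically to $\bbA^1_T$. The inverse is then the required section.

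The map is \'etale, so it suffices to check bijectivity when $T$ is a geometric point. The only point above $0$ is $s$, since the action on $W_0$ is trivial. Above $\Gm$, the scheme $W$ is $\Gm\times W_1$, a disjoint union of orbits each mapping isomorphically to $\Gm$. The nonempty irreducible curve $W'\setminus\{s\}$ lies in exactly one of them. This proves the claim.
\end{proof}

\subsection{Representability}
Assume that the action is \'etale locally linearizable. By a \emph{chart} we mean an equivariant \'etale map $U\to X$ from an affine scheme lying over an affine open subscheme of $S$. The charts cover $X$.

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{lem:affine} and \ref{lem:etale}, the map of fppf sheaves $X^0\to X$ pulls back on each chart to the closed immersion $U^0\to U$. \'Etale descent of closed immersions gives i), and the $U^0$ form an \'etale cover of $X^0$. Over this cover, $q^\pm$ becomes the affine map $U^\pm\to U^0$. \'Etale descent of affine maps gives ii), and the $U^\pm$ form an \'etale cover of $X^\pm$. The first two properties in iii) can be checked on these covers, where Lemma \ref{lem:affine} applies. The other four hold because $X^0\to X$ and $X^\pm\to X^0$ are affine.
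\end{proof}

\begin{lem}\label{lem:open}
The maps $i^\pm$ are closed immersions, and $j=(i^+,i^-)\colon X^0\to X^+\times_XX^-$ is an open immersion.
\end{lem}

\begin{proof}
The $i^\pm$ are sections of affine maps. In particular $j$ is a monomorphism. For a chart $U$, the composite of $j$ with $U^0\to X^0$ is the map $U^0=U^+\times_UU^-\to X^+\times_XX^-$. This is \'etale because $U\to X$ and $U^\pm\to X^\pm$ are. So $j$ is an \'etale monomorphism.
\end{proof}

\section{Hyperbolic localization}
From now on $X/S$ is as in Theorem B.

\subsection{Construction of $\phi$}\label{sec:phi}
Let $r^\pm\colon X^+\times_XX^-\to X^\pm$ be the projections. Lemma \ref{lem:open} and (F1) give
\[
\kappa\colon\ i^+_!i^{-*}=r^+_!j_!j^*r^{-*}\longto r^+_!r^{-*}\simeq p^{+*}p^-_!.
\]
Passing to right adjoints, we obtain
\[
\kappa'\colon\ p^{-!}p^+_*\simeq r^-_*r^{+!}\longto r^-_*j_*j^*r^{+!}=i^-_*i^{+!}.
\]
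If $X$ and $S$ are affine, then $j$ is an isomorphism by Lemma \ref{lem:affine}, and hence so is $\kappa'$. The transformation $\phi$ of \cite{Br03} and \cite[\S2.1]{Ri19} is the composite
\begin{equation}\label{eq:phi}
q^-_*p^{-!}\xrightarrow{\ \phi_1\ }i^{-*}p^{-!}\xrightarrow{\ \phi_2\ }i^{-*}p^{-!}p^+_*p^{+*}\xrightarrow{\ \phi_3\ }i^{+!}p^{+*}\xrightarrow{\ \phi_4\ }q^+_!p^{+*}.
\end{equation}
Here $\phi_1$ and $\phi_2$ come from the units $\id\to i^-_*i^{-*}$ and $\id\to p^+_*p^{+*}$, the map $\phi_3$ comes from $\kappa'$ and $i^{-*}i^-_*\simeq\id$, and $\phi_4$ comes from the counit $i^+_!i^{+!}\to\id$.

\subsection{Monodromic complexes}

\begin{lem}\label{lem:mon}
For an equivariant map $f$ of algebraic spaces over $S$, the functors $f^*$, $f_*$ and, when defined, $f_!$, $f^!$ preserve monodromic complexes.
\end{lem}

\begin{proof}
The maps $\act$ and $\pr$ are smooth, and the base change of $f$ along either of them is $\id_{\Gm}\times f$. By (F2), the four functors preserve equivariant complexes. They also preserve distinguished triangles.
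\end{proof}

\subsection{Linear actions}\label{sec:linear}
The functor $L^-$ has a left adjoint $M$, and $L^+$ has a right adjoint $N$, namely
\[
M=p^-_!\,q^{-*},\qquad N=p^+_*\,q^{+!}.
\]
The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $V$ be an affine space over an affine scheme $S$, with a diagonal linear $\Gm$-action, and let $\calA\in D(V)$ be monodromic. Then $L^+\calA=0$ if and only if $L^-\calA=0$.
\end{prop}

\begin{proof}
We work over $V^0$ and suppress the coordinates of weight $0$. Write the action as
\[
t\cdot(x,y)=(t^ax,\,t^{-b}y),
\]
where $a$ and $b$ are tuples of positive integers and $t^ax$ stands for $(t^{a_1}x_1,t^{a_2}x_2,\dots)$. Then $V^+=\{y=0\}$ and $V^-=\{x=0\}$. Let $\pi\colon\bbA^1\times V\to V$ be the projection, $\sigma_0$ and $\sigma_1$ its sections $t=0$ and $t=1$, and $k$ the inclusion of $\Gm\times V$. By (F4), the functor $\pi_*$ inverts $\pi^*\to\sigma_{0*}\sigma_0^*\pi^*$. So (F3) gives
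\begin{equation}\label{eq:vanish}
\pi_*k_!k^*\pi^*=0.
\end{equation}

Our homotopy is the functor $H=\beta_!\alpha^*\colon D(V)\to D(\bbA^1\times V)$ defined by the correspondence
\[
V\xleftarrow{\ \alpha\ }\bbA^1\times V\xrightarrow{\ \beta\ }\bbA^1\times V,\qquad
\alpha(t,x,y)=(x,\,t^by),\quad \beta(t,x,y)=(t,\,t^ax,\,y).
\]
Base change (F1) yields four properties of $H$.
\begin{itemize}
\item[(a)] \emph{$\sigma_1^*H\simeq\id$, so $H$ is faithful.} Indeed, at $t=1$ both $\alpha$ and $\beta$ are the identity.
\item[(b)] \emph{$\sigma_0^*H\simeq ML^+$.} At $t=0$ the two maps send $(x,y)$ to $(x,0)$ and $(0,y)$. This is the composite of the correspondences $V\leftarrow V^+\to V^0$ and $V^0\leftarrow V^-\to V$.
\item[(c)] \emph{$HM\simeq\pi^*M$.} We have $\alpha^{-1}(V^-)=\bbA^1\times V^-$, and $\beta$ restricts there to the inclusion. So both sides are given by $V^0\leftarrow\bbA^1\times V^-\to\bbA^1\times V$.
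\item[(d)] \emph{$\pi_*k_!k^*H\calA=0$.} The functor is triangulated, so we may assume that $\calA$ is equivariant. Over $\Gm$ the map $\beta$ is invertible, and $\alpha\beta^{-1}(t,v)=t^{-1}\cdot v$. Hence $k^*H\calA\simeq k^*\pi^*\calA$, and \eqref{eq:vanish} applies.
\end{itemize}

Suppose that $L^+\calA=0$. By (b) and (F3) we have $H\calA\simeq k_!k^*H\calA$, so $\pi_*H\calA=0$ by (d). For every $\calC\in D(V^0)$, properties (a) and (c) now give
\[
\Hom(\calC,L^-\calA)=\Hom(M\calC,\calA)\hookrightarrow\Hom(HM\calC,H\calA)\simeq\Hom(M\calC,\pi_*H\calA)=0.
\]
Thus $L^-\calA=0$.

The converse follows formally. The counit $L^+N\to\id$ is invertible by (F3) and (F4). Therefore $L^+$ kills the cone of the unit $\calA\to NL^+\calA$. This cone is monodromic by Lemma \ref{lem:mon}, so $L^-$ kills it as well. Since $\kappa'$ identifies $L^-N$ with $q^-_*i^-_*i^{+!}q^{+!}=\id$, we get $L^-\calA\simeq L^-NL^+\calA\simeq L^+\calA$.
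\end{proof}

\subsection{The affine case}\label{sec:affine}

\begin{prop}\label{prop:affine}
If $X$ and $S$ are affine, then $\phi_\calA$ is invertible for every monodromic $\calA\in D(X)$.
\end{prop}

\begin{proof}
Finitely many homogeneous generators of the coordinate ring define an equivariant closed immersion $e\colon X\to V$, with $V$ as in Proposition \ref{prop:key}. Lemma \ref{lem:affine} shows that $X^\pm=X\times_VV^\pm$ and that $e^0\colon X^0\to V^0$ is a closed immersion. By (F1) we have $L^\pm e_*\simeq e^0_*L^\pm$. So the conclusion of Proposition \ref{prop:key} holds on $X$ too. Taking cones, we see that \emph{a map of monodromic complexes on $X$ is inverted by $L^+$ if and only if it is inverted by $L^-$.}

Now consider the adjunction maps
\[
\calA\longto p^+_*p^{+*}\calA\longleftarrow p^+_*i^+_*i^{+!}p^{+*}\calA.
\]
All three complexes are monodromic by Lemma \ref{lem:mon}. The first map is inverted by $p^{+*}$, hence by $L^+$. The second is inverted by $p^{-!}$, because $p^{-!}p^+_*\simeq i^-_*i^{+!}$, and hence by $L^-$. So both maps are inverted by both functors. By naturality of $\phi$ we may replace $\calA$ with the third complex, which has the form $p^+_*i^+_*\calC=p^-_*i^-_*\calC$. For such a complex $p^{-!}\calA=i^-_*\calC$ and $p^{+*}\calA=i^+_*\calC$, so $\phi_1$, $\phi_2$ and $\phi_4$ in \eqref{eq:phi} are invertible by (F3). Finally, $\phi_3$ is invertible because $\kappa'$ is.
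\end{proof}

\begin{rmk}
For $X=X^-$ and for $X=X^+$, the proposition says that $q^-_*\simeq i^{-*}$ and $i^{+!}\simeq q^+_!$ on monodromic complexes. Thus both versions of the affine contraction lemma come out as special cases.
\end{rmk}

\subsection{End of the proof of Theorem B i)}\label{sec:end}
It remains to compare $\phi$ on $X$ with $\phi$ on a chart. We set this up so that it also covers base change. Let $\ve\colon ML^-\to\id$ be the counit, and put
\[
\nu=q^+_!\,\kappa\,q^{-*}\colon\ \id\longto L^+M.
\]
In other words, $\nu$ is the transformation $[X^0]\to[X^+\times_XX^-]$ induced by the open immersion $j$.

\begin{lem}\label{lem:formula}
We have $\phi=L^+\ve\circ\nu L^-$.
\end{lem}

\begin{proof}
Let $\ve_p\colon p^-_!p^{-!}\to\id$ and $\ve_q\colon q^{-*}q^-_*\to\id$ be the counits, so that $\ve=\ve_p\circ p^-_!\ve_qp^{-!}$. Since $\kappa'$ arises from $\kappa$ by passing to right adjoints, $\phi_3\phi_2$ is adjoint to
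\[
p^{+*}\ve_p\circ\kappa p^{-!}\colon\ i^+_!i^{-*}p^{-!}\longto p^{+*}.
\]
Applying $q^+_!$ gives $\phi_4\phi_3\phi_2=L^+\ve_p\circ q^+_!\kappa p^{-!}$. As $q^-i^-=\id$, we have $\phi_1=i^{-*}\ve_qp^{-!}$. The formula now follows from the naturality of $\kappa$ with respect to $\ve_qp^{-!}$.
\end{proof}

\begin{lem}\label{lem:formal}
Let $X$ and $Y$ be as in Theorem B, possibly over different bases. Suppose given functors $g\colon D(X)\to D(Y)$ and $g^0\colon D(X^0)\to D(Y^0)$, and transformations $\gamma^+\colon g^0L^+\to L^+g$ and $\mu\colon Mg^0\to gM$, such that
\begin{equation}\label{eq:compat}
\gamma^+M\circ g^0\nu=L^+\mu\circ\nu g^0\colon\ g^0\longto L^+gM.
\end{equation}
Let $\gamma^-\colon g^0L^-\to L^-g$ be adjoint to $g\ve\circ\mu L^-$. Then $\phi g\circ\gamma^-=\gamma^+\circ g^0\phi$.
\end{lem}

\begin{proof}
Insert the formula of Lemma \ref{lem:formula}. Then use in turn the naturality of $\nu$, the definition of $\gamma^-$, the hypothesis and the naturality of $\gamma^+$:
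\begin{align*}
\phi g\circ\gamma^-&=L^+(\ve g\circ M\gamma^-)\circ\nu g^0L^-=L^+g\ve\circ(L^+\mu\circ\nu g^0)L^-\\
&=L^+g\ve\circ(\gamma^+M\circ g^0\nu)L^-=\gamma^+\circ g^0\phi.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem B i)]
Let $u\colon U\to X$ be a chart, and take $g=u^*$ and $g^0=u^{0*}$. Lemma \ref{lem:etale} provides an isomorphism and an \'etale map of correspondences, which induce
\[
\gamma^+\colon\ g^0L^+=[U^0\times_{X^0}X^+]\overset{\simeq}{\longto}[U^+]=L^+g,\qquad
\mu\colon\ Mg^0=[U^-]\longto[U\times_XX^-]=gM.
\]
Both sides of \eqref{eq:compat} are induced by the same \'etale map $U^0\to U^+\times_XX^-$, which sends a fixed point to the corresponding pair of constant maps. So Lemma \ref{lem:formal} applies. The map $\gamma^-$ is the composite
\[
u^{0*}q^-_*p^{-!}\longto q^-_*u^{-*}p^{-!}\simeq q^-_*p^{-!}u^*,
\]
where the second step uses $u^*=u^!$ and $u^{-*}=u^{-!}$. The first step is \'etale base change for $U^-=U^0\times_{X^0}X^-$, so it is invertible. Hence $\gamma^\pm$ identify $u^{0*}\phi_\calA$ with $\phi_{u^*\calA}$. The latter is invertible by Lemma \ref{lem:mon} and Proposition \ref{prop:affine}, applied over an affine open subscheme of $S$ containing the image of $U$. As the $U^0$ cover $X^0$, the map $\phi_\calA$ is invertible. The last assertion of i) holds because $q^+$ is affine, so that $L^+$ preserves $D^{\geq0}$.
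\end{proof}

\section{Functoriality}\label{sec:func}

\subsection{Base change}
Let $f\colon S'\to S$ be a morphism of schemes and put $X'=X\times_SS'$. Then $X'/S'$ satisfies the hypotheses of Theorem B. By definition, $X'^0$ and $X'^\pm$ are the base changes of $X^0$ and $X^\pm$. We write $f$ for every base change of $f$, and assume it to be locally of finite type whenever $f_!$ or $f^!$ occurs. The following is the precise form of Theorem B ii).

\begin{prop}\label{prop:bc}
Let $(g,h)$ be one of the adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$. There are natural transformations
\[
\gamma^\pm\colon gL^\pm\longto L^\pm g,\qquad \delta^\pm\colon L^\pm h\longto hL^\pm
\]
which satisfy
\begin{equation}\label{eq:squares}
\phi g\circ\gamma^-=\gamma^+\circ g\phi,\qquad h\phi\circ\delta^-=\delta^+\circ\phi h.
\end{equation}
The maps $\gamma^+$ and $\delta^-$ are always invertible. The maps $\gamma^-$ and $\delta^+$ are invertible on monodromic complexes.
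\end{prop}

\begin{proof}
Property (F1) gives isomorphisms $\gamma^+\colon gL^+\simeq L^+g$ and $\mu\colon Mg\simeq gM$. For $g=f^*$, both sides of \eqref{eq:compat} are induced by the open immersion $X'^0\to X'^+\times_XX^-$ obtained from $j$ by base change. For $g=f_!$, the same holds with $X'^0\to X^+\times_XX'^-$. Lemma \ref{lem:formal} yields $\gamma^-$ and the first identity.

Define $\delta^\pm$ to be adjoint to
\[
gL^\pm h\xrightarrow{\ \gamma^\pm h\ }L^\pm gh\longto L^\pm.
\]
The second identity follows from the first and the naturality of $\phi$. By construction, $\delta^-$ arises from the isomorphism $\mu$ by passing to right adjoints, so it is invertible. On a monodromic complex, all four occurrences of $\phi$ in \eqref{eq:squares} are invertible by Lemma \ref{lem:mon} and Theorem B i). Hence so are $\gamma^-$ and $\delta^+$.
\end{proof}

\subsection{Nearby cycles}
Let $S$ be as in the Corollary. Choose a separable closure $\rho\colon\bar\eta\to\eta$, and let $\bar S$ be the normalization of $S$ in $\bar\eta$, with generic point $\bar\jmath\colon\bar\eta\to\bar S$ and closed point $\bar\imath\colon\bar s\to\bar S$. Then $\Psi=\bar\imath^*\bar\jmath_*\rho^*$.

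\begin{proof}[Proof of the Corollary]
Three applications of Proposition \ref{prop:bc} give transformations
\[
L^\pm\Psi\xleftarrow{\ \gamma^\pm\ }\bar\imath^*L^\pm\bar\jmath_*\rho^*\xrightarrow{\ \delta^\pm\ }\bar\imath^*\bar\jmath_*L^\pm\rho^*\xleftarrow{\ \gamma^\pm\ }\Psi L^\pm
\]
which commute with $\phi$. Inverting $\delta^-$ gives $\Psi L^-\to L^-\Psi$, and inverting the two maps $\gamma^+$ gives $L^+\Psi\to\Psi L^+$. The factorization follows from \eqref{eq:squares}. If $\calA$ is monodromic, then so are $\rho^*\calA$, $\bar\jmath_*\rho^*\calA$ and $\Psi\calA$, and all the maps are invertible by Theorem B.
\end{proof}

\begin{rmk}
These maps are assembled from adjunction and base change maps, so they respect the Galois action on nearby cycles, as in \cite[\S3.2]{Ri19}. Their invertibility is detected on the underlying complexes in $D(X^0_{\bar s})$.
\end{rmk}

\end{document}
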